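\documentclass[11pt]{article}
\usepackage{amsthm,mathtools,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{S}}
\newcommand{\TK}{\textsc{TestKnockout}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\KL}{KL}

\title{Almost-Linear Locally Private Hypothesis Selection\\ without Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many users are needed to select, among $k$ known distributions, one that approximately best fits an unknown distribution, when every user sends a single locally private message and no interaction is allowed. Kamath, Pour, Regehr, and Woodruff obtained approximation factor $13$ with $\widetilde{\mathcal{O}}(k^{3/2})$ users, and left open whether the exponent can be brought down to $1$. We give three results. First, for every integer $t \geq 1$ we obtain factor $4t-1$ with $\mathcal{O}(t^2 k^{1+1/t}\log k)$ users. Hence every exponent above $1$ is achievable with a constant factor, while a linear number of users is known to be necessary. The protocol runs a knockout competition among the pairwise Scheff\'e tests. Second, we show that the trade-off has the right form for these tests: in the worst case, $k^{1+\Theta(1/r)}$ of them are needed to preserve all pairwise distances within a fixed factor $r$. Finally, we prove that every non-interactive protocol with factor smaller than $7$ requires $\Omega(k^2)$ users. Since factor $7$ is achievable with $\mathcal{O}(k^{3/2}\log k)$ users, it is the exact threshold for subquadratic sample complexity.
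\end{abstract}

\section{Introduction}

Choosing the best of several competing models on the basis of data is a basic task in statistics. In \emph{hypothesis selection} we are given $k$ distributions, along with samples from an unknown distribution $p$ that need not be one of them. We must return a hypothesis whose total variation distance from $p$ is within a factor $C$ of the best possible, up to a small additive error. The classical solution resembles a round-robin competition. Every two hypotheses are compared on the event on which they differ the most, their \emph{Scheff\'e set}, and the outcomes determine a winner \cite{Yat85,DL01}. The same samples serve all $\binom{k}{2}$ comparisons, so $\mathcal{O}(\log k)$ samples suffice.

The picture changes under \emph{local differential privacy} \cite{War65,KLNRS11}, where each sample belongs to a user who reveals only a noisy message about it. Samples can no longer be reused freely, and the direct implementation of the round robin assigns a fresh group of users to every comparison. Adaptivity removes most of this cost: a linear number of users suffices if the comparisons are chosen over $\mathcal{O}(\log\log k)$ rounds \cite{GKKNWZ20,PAA24}. However, interaction is often expensive, and one would like to fix all the comparisons in advance. In this \emph{non-interactive} setting, the first subquadratic protocol with a constant factor was given by Kamath et al. \cite{KPRW25}. It uses $\widetilde{\mathcal{O}}(k^{3/2})$ users and has factor $13$. To our knowledge this is the best bound to date, and it leaves the following question:

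\begin{quote}
\textit{How close to linear can the number of users be for a non-interactive protocol with a constant approximation factor?}
\end{quote}

\subsection{Contributions \& Techniques}

We first show that the exponent can be made arbitrarily close to $1$. Throughout this subsection we suppress the dependence on the privacy, accuracy, and confidence parameters.

\begin{theorem}\label{thm:intro-upper}
For every integer $t \geq 1$ there is a non-interactive locally private protocol with approximation factor $4t-1$ that uses $\mathcal{O}(t^2 k^{1+1/t}\log k)$ users.
\end{theorem}

The case $t=2$ lowers the factor of \cite{KPRW25} from $13$ to $7$, and every $t \geq 3$ gives a polynomial saving in the number of users. The limiting exponent $1$ cannot be improved, because $\Omega(k)$ users are necessary even with interaction \cite{GKKNWZ20}.

Our approach has an analogue in voting theory. Anagnostides, Fotakis, and Patsilinakos \cite{AFP22} showed that a knockout competition among $m$ candidates, which performs only $m-1$ comparisons, has metric distortion $\mathcal{O}(\log m)$. The reason is that a short chain of performed comparisons can stand in for an omitted one, at a loss that is only linear in its length \cite{Kem20}. We cannot knock out hypotheses, since we see no outcome before committing to the comparisons. Instead we let the \emph{comparisons} knock each other out, which requires no data. A selected Scheff\'e set eliminates every pair of hypotheses that it already tells apart reasonably well. If the pairs are considered from the most distant to the closest, then a chain argument shows that the selected pairs contain no short cycle. Therefore there are few of them.

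Next, we ask whether a cleverer choice of Scheff\'e sets could do better. Call a family of sets \emph{$r$-separating} if every two hypotheses differ on one of its members by at least a $1/r$ fraction of their distance. Kamath et al. \cite{KPRW25} identified the size of such families, which is the domination number of their \emph{Scheff\'e graph}, as a route to a near-linear protocol. We determine it up to a constant in the exponent's excess over $1$.

\begin{theorem}\label{thm:intro-scheffe}
For every fixed integer $r \geq 1$ and all sufficiently large $k$, the worst-case size of the smallest $r$-separating family of Scheff\'e sets is $k^{1+\Theta(1/r)}$.
\end{theorem}

In particular, no constant $r$ admits such families of size $\widetilde{\mathcal{O}}(k)$. The lower bound places the hypotheses on a graph of large girth and adds a perturbation that hardly affects their distances but dictates their Scheff\'e sets.

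Finally, we turn to arbitrary non-interactive protocols, and we locate the point at which the quadratic cost of the round robin becomes avoidable.

\begin{theorem}\label{thm:intro-threshold}
For every fixed $C<7$, any non-interactive locally private protocol with approximation factor $C$ requires $\Omega(k^2)$ users.
\end{theorem}

Thus, the sample complexity drops from $\Omega(k^2)$ to $\mathcal{O}(k^{3/2}\log k)$ exactly at $C=7$. We emphasize what remains open. We do not decide whether a single constant factor is compatible with $k\cdot\mathrm{polylog}\,k$ users. Theorem~\ref{thm:intro-scheffe} rules out only separating families of Scheff\'e sets, and Theorem~\ref{thm:intro-upper} reaches this number of users with a factor that grows with $k$.

\subsection{Related Work}

The minimum-distance estimator of Yatracos \cite{Yat85} has factor $3$, which is optimal for methods that must output one of the hypotheses \cite{BKM19}; we refer to the book of Devroye and Lugosi \cite{DL01} for background. The locally private problem was introduced by Gopi et al. \cite{GKKNWZ20}. Besides their linear lower bound and their multi-round protocols, they gave a near-linear non-interactive protocol under the promise that $p$ is extremely close to some hypothesis. Pour, Ashtiani, and Asoodeh \cite{PAA24} subsequently obtained factor $9$ with $\mathcal{O}(k)$ users and $\mathcal{O}(\log\log k)$ rounds.

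The work closest to ours is that of Kamath et al. \cite{KPRW25}. They introduced the reduction to separating families (Lemma~\ref{lem:estimator} below). They also found $6$-separating families of size $\widetilde{\mathcal{O}}(k^{3/2})$ by examining triples of hypotheses, and observed that their property of triples cannot by itself give a better exponent. Our chain lemma extends their argument from triangles to longer cycles.

\paragraph{Broader Context.} Hypothesis selection is closely tied to maximum finding with imprecise comparisons \cite{AFHN16}, where the error is also controlled by short chains. Our selection rule is modeled on the greedy spanner of Alth\"ofer et al. \cite{ADDJS93}, and it uses the same girth bound. The spanner algorithm handles short edges first, whereas it is essential for us to handle long ones first. The information inequality in our lower bound is a variant of the contraction inequalities of Duchi, Jordan, and Wainwright \cite{DJW18} and of Acharya, Canonne, and Tyagi \cite{ACT20}. The new part of that proof is the instance.

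\section{Preliminaries}

We work on a finite domain $\X$; the upper bounds extend to any measurable domain by using densities. The \emph{total variation distance} is
\[
\tv(p,q)=\max_{S\subseteq\X}|p(S)-q(S)|=\tfrac12\|p-q\|_1 .
\]
We are given distinct distributions $q_1,\dots,q_k$, with $k\geq2$, and we write $d_{ij}=\tv(q_i,q_j)$. The \emph{Scheff\'e set} $S_{ij}=\{\omega\in\X: q_i(\omega)>q_j(\omega)\}$ satisfies $q_i(S_{ij})-q_j(S_{ij})=d_{ij}$.

There are $n$ users, who hold independent samples from an unknown distribution $p$. A randomizer $R$ is \emph{$\epsilon$-private} if $R(Z\mid\omega)\leq e^{\epsilon}R(Z\mid\omega')$ for all $\omega,\omega'\in\X$ and every event $Z$ about its output. In a \emph{non-interactive $\epsilon$-private protocol}, each user applies an $\epsilon$-private randomizer to her sample and sends the result to a server, which outputs a hypothesis $\widehat q$. The randomizers may differ across users, and they may depend on the hypotheses and on a public random string, but not on other messages.

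Let $\OPT=\min_i\tv(p,q_i)$. The protocol is \emph{$(C,\alpha,\beta)$-accurate} if, for every $p$, with probability at least $1-\beta$,
\[
\tv(p,\widehat q\,)\leq C\cdot\OPT+\alpha .
\]

\subsection{Minimum-Distance Selection}

\begin{definition}
Let $r\geq1$. A set $S\subseteq\X$ \emph{$r$-separates} the pair $\{i,j\}$ if $|q_i(S)-q_j(S)|\geq d_{ij}/r$. A family $\F$ is \emph{$r$-separating} if every pair is $r$-separated by some member of $\F$.
\end{definition}

To select a hypothesis, it is enough to estimate $p$ on a separating family. We include the short proof, adapted to our notation.

\begin{lemma}[\cite{Yat85,KPRW25}]\label{lem:estimator}
Let $\F$ be $r$-separating, and suppose that $|\widehat p(S)-p(S)|\leq\eta$ for all $S\in\F$. If $\widehat q$ minimizes $\max_{S\in\F}|q(S)-\widehat p(S)|$ over the hypotheses $q$, then $\tv(p,\widehat q\,)\leq(2r+1)\OPT+2r\eta$.
\end{lemma}

\begin{proof}
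Let $q^*$ be a hypothesis closest to $p$. On every member of $\F$, it is within $\OPT+\eta$ of $\widehat p$. By minimality, the same holds for $\widehat q$. Since $\F$ is $r$-separating, we get $\tv(\widehat q,q^*)\leq 2r(\OPT+\eta)$, and the triangle inequality finishes the proof.
\end{proof}

\section{Knockouts among Pairwise Tests}

In this section we study the size of separating families, with no reference to privacy. We begin with our counterpart of the chain lemma used in \cite{AFP22}.

\begin{lemma}\label{lem:chain}
Let $i=i_0,i_1,\dots,i_\ell=j$ be a chain of hypotheses with $i\neq j$ and $\ell\leq r$. Suppose that $0<d_{i_{s-1}i_s}\leq d_{ij}$ for all $s$. Then $S_{ij}$ $r$-separates at least one of the pairs $\{i_{s-1},i_s\}$.
\end{lemma}

\begin{proof}
We have
\[
d_{ij}=q_i(S_{ij})-q_j(S_{ij})=\sum_{s=1}^{\ell}\bigl(q_{i_{s-1}}(S_{ij})-q_{i_s}(S_{ij})\bigr).
\]
Hence some summand is at least $d_{ij}/r\geq d_{i_{s-1}i_s}/r$.
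\end{proof}

The lemma suggests giving priority to distant pairs, which leads to the following procedure.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
$\TK$ Procedure\\
\textbf{Input}: Hypotheses $q_1,\dots,q_k$, integer $t\geq1$\\
\textbf{Output}: A family $\F$ of Scheff\'e sets
\begin{enumerate}
\item[\textit{1.}] Let $\F:=\emptyset$, and let $\Pi$ contain all $\binom k2$ pairs
\item[\textit{2.}] Select a pair $\{i,j\}\in\Pi$ with maximum $d_{ij}$, and add $S_{ij}$ to $\F$
\item[\textit{3.}] Remove from $\Pi$ every pair that is $(2t-1)$-separated by $S_{ij}$
\item[\textit{4.}] If $\Pi=\emptyset$ \textbf{return} $\F$; otherwise go to step $2$
\end{enumerate}
\end{minipage}}
\end{center}

The selected pair is always removed in step $3$, so the procedure terminates after at most $\binom k2$ iterations. Let $H$ be the graph on $\{1,\dots,k\}$ whose edges are the selected pairs. The analysis consists of two claims.

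\begin{claim}\label{claim:girth}
The graph $H$ has no cycle of length at most $2t$.
\end{claim}

\begin{proof}
Suppose that there is such a cycle, and let $\{i,j\}$ be its edge that was selected first. At that moment all the other edges of the cycle were in $\Pi$, so none of them has distance larger than $d_{ij}$. They form a chain of length at most $2t-1$ from $i$ to $j$. By Lemma~\ref{lem:chain}, one of them was removed in the same iteration. It could not have been selected later, a contradiction.
\end{proof}

\begin{claim}\label{claim:moore}
The graph $H$ has at most $k^{1+1/t}+k$ edges.
\end{claim}

\begin{proof}
This is the standard Moore bound. Suppose that $H$ has more edges. Repeatedly deleting vertices of degree at most $k^{1/t}+1$ then leaves a nonempty subgraph in which all degrees exceed $k^{1/t}+1$. From any vertex of this subgraph there are more than $k$ non-backtracking walks of length $t$. Two of them share their endpoint, so their union contains a cycle of length at most $2t$. This contradicts Claim~\ref{claim:girth}.
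\end{proof}

\begin{theorem}\label{thm:family}
$\TK$ returns a $(2t-1)$-separating family of at most $k^{1+1/t}+k$ Scheff\'e sets.
\end{theorem}

\begin{proof}
A pair leaves $\Pi$ only after a set that $(2t-1)$-separates it has been added to $\F$. The size bound is Claim~\ref{claim:moore}.
\end{proof}

We complement this result with a lower bound of the same form. Together with Theorem~\ref{thm:family} for $t=\lfloor(r+1)/2\rfloor$, it proves Theorem~\ref{thm:intro-scheffe}.

\begin{theorem}\label{thm:scheffe-lower}
For every integer $r\geq1$ and all sufficiently large $k$, there are $k$ hypotheses for which every $r$-separating family of Scheff\'e sets has at least $k^{1+1/(4r)}/(16r)$ members.
\end{theorem}

\begin{proof}
We use a bipartite graph $G=(V,E)$ on $k$ vertices, with $|E|\geq k^{1+1/(4r)}/8$ and no cycle of length at most $4r$. It exists by the deletion argument of Erd\H{o}s \cite{Erd59}. Indeed, a random graph with edge probability $k^{-1+1/(4r)}$ has $(1-o(1))k^{1+1/(4r)}/2$ edges in expectation, and at most $4rk$ short cycles in expectation. Delete one edge from each short cycle, and keep a bipartite subgraph with at least half of the remaining edges. We write $\delta_x(z)$ for the graph distance between $x$ and $z$.

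\paragraph{The hypotheses.} Let $\X=V\times\{1,\dots,r\}\times\{-1,1\}$ and $\eta=1/(4kr)$. For $x\in V$ define
\[
h_x(z,\rho)=\tfrac12\mathbf 1\{z=x\}+\eta\bigl(\rho-\min\{\delta_x(z),\rho\}\bigr),
\qquad
q_x(z,\rho,\sigma)=\frac{1+\sigma h_x(z,\rho)}{2kr}.
\]
Since $0\leq h_x\leq1$, each $q_x$ is a distribution. For $u\neq v$ we have $|h_u-h_v|\geq1/2$ whenever $z\in\{u,v\}$. Therefore
\begin{equation}\label{eq:far}
d_{uv}=\frac1{2kr}\sum_{z,\rho}|h_u(z,\rho)-h_v(z,\rho)|\geq\frac1{2k}.
\end{equation}
Fix any two distinct vertices $x,w$. It suffices to show that $S_{xw}$ $r$-separates at most $2r$ edges of $G$.

\paragraph{The value of a test on an edge.} For fixed $(z,\rho)$, the number $h_x(z,\rho)$ is a strictly decreasing function of $\min\{\delta_x(z),\rho\}$. Hence the function
\[
F(z):=\frac1r\sum_{\rho=1}^r\sgn\bigl(h_x(z,\rho)-h_w(z,\rho)\bigr)
\]
is given by
\[
F(z)=
\begin{cases}
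\phantom{-}\max\{r-\delta_x(z),0\}/r&\text{if }\delta_x(z)<\delta_w(z),\\
-\max\{r-\delta_w(z),0\}/r&\text{if }\delta_w(z)<\delta_x(z),\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
For an edge $\{u,v\}$ of $G$, summing over $\sigma$ gives
\[
q_u(S_{xw})-q_v(S_{xw})=\frac1{2kr}\sum_{z,\rho}\sgn\bigl(h_x(z,\rho)-h_w(z,\rho)\bigr)\bigl(h_u(z,\rho)-h_v(z,\rho)\bigr).
\]
The indicator terms of $h_u-h_v$ contribute $(F(u)-F(v))/(4k)$. Since $u$ and $v$ are adjacent, the other terms of $h_u$ and $h_v$ differ by at most $\eta$ at each $(z,\rho)$. They contribute at most $\eta/2$ in absolute value. So if $|F(u)-F(v)|\leq1/r$, then
\[
|q_u(S_{xw})-q_v(S_{xw})|\leq\frac1{4kr}+\frac1{8kr}<\frac1{2kr},
\]
and by \eqref{eq:far} the edge is not $r$-separated.

\paragraph{The remaining edges.} Suppose that $|F(u)-F(v)|>1/r$. After possibly exchanging $u$ with $v$, or $x$ with $w$, we may assume that $F(u)>0$. This means that $\delta_x(u)<r$ and $\delta_x(u)<\delta_w(u)$. We must have $\delta_w(v)\leq\delta_x(v)$, since otherwise the first case of the formula for $F$ applies to both vertices and gives $|F(u)-F(v)|\leq1/r$. In particular, all four distances are finite.

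Because $G$ is bipartite, the distances from a vertex to $u$ and to $v$ differ by exactly one. If $\delta_x(v)=\delta_x(u)-1$, then $\delta_w(u)\leq\delta_w(v)+1\leq\delta_x(u)$, which is false. Hence $\delta_x(v)=\delta_x(u)+1$. It follows that $\delta_w(v)\leq\delta_x(u)+1\leq\delta_w(u)$, and so $\delta_w(v)=\delta_w(u)-1$.

Now concatenate a shortest path from $x$ to $u$, the edge $\{u,v\}$, and a shortest path from $v$ to $w$. By the two equalities above, this walk is non-backtracking. Its length is at most $2\delta_x(u)+2\leq2r$. There is at most one such walk between $x$ and $w$, because two different ones would contain a cycle of length at most $4r$. Every edge that is $r$-separated by $S_{xw}$ lies on this walk, so there are at most $2r$ of them.
\end{proof}

\section{Non-Interactive Private Protocols}

\subsection{Almost-Linear Sample Complexity}

We now give the full statement of Theorem~\ref{thm:intro-upper}.

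\begin{theorem}\label{thm:upper}
For every integer $t\geq1$ and all $\epsilon,\alpha,\beta\in(0,1]$, there is a non-interactive $\epsilon$-private protocol that is $(4t-1,\alpha,\beta)$-accurate with
\[
n=\mathcal O\!\left(\frac{t^2\,k^{1+1/t}\log(k/\beta)}{\alpha^2\epsilon^2}\right)
\]
users. Each user sends one bit, and no public randomness is needed.
\end{theorem}

\begin{proof}
Let $\F$ be the output of $\TK$, which depends only on the hypotheses. Set
\[
\eta=\frac{\alpha}{4t-2},\qquad s=\left\lceil\frac{9\ln(2|\F|/\beta)}{2\eta^2\epsilon^2}\right\rceil .
\]
Assign a separate group of $s$ users to each $S\in\F$. A user with sample $\omega$ in the group of $S$ reports the bit $\mathbf 1\{\omega\in S\}$, flipped with probability $1/(e^\epsilon+1)$. This is randomized response \cite{War65}, and it is $\epsilon$-private.

If $b$ is the reported bit, then $\bigl((e^\epsilon+1)b-1\bigr)/(e^\epsilon-1)$ has mean $p(S)$. It lies in an interval of length $(e^\epsilon+1)/(e^\epsilon-1)\leq3/\epsilon$. Let $\widehat p(S)$ be the average of this quantity over the group. By Hoeffding's inequality,
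\[
\Pr\bigl[|\widehat p(S)-p(S)|>\eta\bigr]\leq2\exp(-2s\eta^2\epsilon^2/9)\leq\beta/|\F| .
\]
Thus all the estimates are within $\eta$ with probability at least $1-\beta$. In that case, Lemma~\ref{lem:estimator} with $r=2t-1$ yields a hypothesis within distance $(4t-1)\OPT+\alpha$ of $p$. The number of users is $s|\F|$, and $|\F|\leq2k^{1+1/t}$ by Theorem~\ref{thm:family}.
\end{proof}

The protocol runs in time polynomial in $k$, $|\X|$, and $n$. At the extreme $t=\lceil\log_2k\rceil$ it performs at most $3k$ comparisons and has factor $\mathcal O(\log k)$. This is the same trade-off as that of the knockout rule in \cite{AFP22}, here obtained without adaptivity.

\subsection{The Threshold for Subquadratic Protocols}

Our lower bound rests on the fact that a private message cannot be informative about many orthogonal directions at once. In this subsection we identify distributions with their densities relative to a reference distribution $\mu$ on $\X$. Inner products and norms are those of $L^2(\mu)$.

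\begin{lemma}[cf. \cite{DJW18,ACT20}]\label{lem:information}
Let $(p_e,p'_e)_{e\in E}$ be pairs of densities with $p'_e\geq1/2$ everywhere. Suppose that the functions $\psi_e=p_e-p'_e$ are pairwise orthogonal and satisfy $\|\psi_e\|^2\leq\kappa$. Consider a non-interactive $\epsilon$-private protocol with $n$ users. If for every $e$ its outputs under $p_e$ and under $p'_e$ are at total variation distance at least $1/3$, then
\[
n\geq\frac{|E|}{9\kappa(e^\epsilon-1)^2}.
\]
\end{lemma}

\begin{proof}
Fix the public random string and one user, with randomizer $R$. Let $\nu$ be the law of her message when her sample is drawn from $\mu$. Let $f_z(\omega)$ be the density of $R(\cdot\mid\omega)$ with respect to $\nu$ at the message $z$. For $\nu$-almost every $z$ we have $\E_\mu f_z=1$, and privacy gives $|f_z(\omega)-1|\leq e^\epsilon-1$ for all $\omega$.

The laws $Rp_e$ and $Rp'_e$ of the message have densities $\langle f_z,p_e\rangle$ and $\langle f_z,p'_e\rangle\geq1/2$ with respect to $\nu$. Moreover, $\psi_e$ has mean zero under $\mu$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence, we obtain
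\[
\KL(Rp_e\,\|\,Rp'_e)\leq2\int\langle f_z-1,\psi_e\rangle^2\,d\nu(z).
\]
By Bessel's inequality, $\sum_e\langle f_z-1,\psi_e\rangle^2\leq\kappa\|f_z-1\|^2\leq\kappa(e^\epsilon-1)^2$. Hence
\[
\sum_{e\in E}\KL(Rp_e\,\|\,Rp'_e)\leq2\kappa(e^\epsilon-1)^2 .
\]

Given the public string, the messages are independent, and the randomizers do not depend on $e$. We may therefore sum over the users and average over the string. It follows that for some $e$, the divergence between the two laws of the whole transcript, including the string, is at most $2n\kappa(e^\epsilon-1)^2/|E|$. By data processing and Pinsker's inequality, this divergence is at least $2/9$.
\end{proof}

The instance consists of two groups of hypotheses. In suitable units, members of different groups are at distance about $3$. We perturb two such hypotheses by $1/2$ each, so that their difference becomes orthogonal to the differences obtained from all other pairs. Each perturbed distribution is then at distance $1/2$ from its own group and about $7/2$ from the other one. The ratio of these two distances is the source of the number $7$.

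\begin{theorem}\label{thm:threshold}
Let $1\leq C<7$, $k\geq2$, $\epsilon>0$, and $0<\alpha\leq(7-C)^3/25000$. There are $k$ hypotheses for which every $(C,\alpha,1/3)$-accurate non-interactive $\epsilon$-private protocol requires
\[
n\geq\frac{(7-C)^4\,\lfloor k^2/4\rfloor}{10^6\,\alpha^2(e^\epsilon-1)^2}
\]
users.
\end{theorem}

\begin{proof}
Set $\tau=(7-C)/36$ and $\gamma=9\alpha/(7-C)$. Then $\tau\leq1/6$, and the assumption on $\alpha$ gives $\gamma\leq\tau^2/2$.

\paragraph{The instance.} A point of the domain consists of a sign $\sigma\in\{-1,1\}$, bits $x_1,\dots,x_{\lfloor k/2\rfloor}$, and bits $y_1,\dots,y_{\lceil k/2\rceil}$. Under $\mu$ these are independent, the sign is uniform, and each bit equals $1$ with probability $\tau$. The $k$ hypotheses have densities
\[
a_i=1+\gamma\sigma\,\frac{x_i}{\tau},\qquad b_j=1+\gamma\sigma\Bigl(1-\frac{y_j}{\tau}\Bigr).
\]
For each of the $\lfloor k^2/4\rfloor$ pairs $(i,j)$, define
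\[
p_{ij}=a_i-\gamma\sigma\,\frac{x_iy_j}{2\tau^2},\qquad p'_{ij}=b_j+\gamma\sigma\,\frac{x_iy_j}{2\tau^2}.
\]
All these functions have mean $1$, because $\sigma$ is uniform and independent of the bits. In each of them, the coefficient of $\gamma\sigma$ has absolute value at most $1/\tau+1/(2\tau^2)\leq1/\tau^2$. Thus they are densities with values in $[1/2,3/2]$.

\paragraph{An accurate protocol distinguishes $p_{ij}$ from $p'_{ij}$.} Since $\E_\mu[x_iy_j]=\tau^2$, we have
\begin{equation}\label{eq:near}
\tv(p_{ij},a_i)=\tv(p'_{ij},b_j)=\gamma/4 .
\end{equation}
For any index $\ell$, possibly equal to $j$, we have $\tv(p_{ij},b_\ell)=\frac\gamma2\,\E_\mu|\Phi|$, where
\[
\Phi=\frac{x_i}\tau+\frac{y_\ell}\tau-1-\frac{x_iy_j}{2\tau^2}.
\]
We bound $\E_\mu|\Phi|$ from below on four disjoint events.
\begin{itemize}
\item If $x_i=y_\ell=0$, then $|\Phi|=1$. This contributes $(1-\tau)^2$.
\item If $x_i=0$ and $y_\ell=1$, then $|\Phi|=1/\tau-1$. This contributes $(1-\tau)^2$.
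\item If $x_i=1$ and $y_j=y_\ell=0$, then $|\Phi|=1/\tau-1$. This contributes at least $(1-\tau)^3$.
\item If $x_i=y_j=1$, then $|\Phi|\geq1/(2\tau^2)-2/\tau$. This contributes at least $1/2-2\tau$.
\end{itemize}
The total is at least $7/2-9\tau$. Using \eqref{eq:near} and the choice of $\tau$ and $\gamma$, we conclude that
\[
\tv(p_{ij},b_\ell)\geq\frac\gamma4(7-18\tau)=C\cdot\frac\gamma4+\frac{\gamma(7-C)}8>C\cdot\tv(p_{ij},a_i)+\alpha .
\]
So when $p=p_{ij}$, an accurate protocol outputs one of the hypotheses $a_\ell$ with probability at least $2/3$.

Similarly, for every $\ell$,
\[
a_\ell-p'_{ij}=\gamma\sigma\Bigl(\frac{x_\ell}\tau+\frac{y_j}\tau-1-\frac{x_iy_j}{2\tau^2}\Bigr).
\]
The same calculation applies, with the roles of the two groups of bits exchanged. So when $p=p'_{ij}$, the protocol outputs one of the hypotheses $b_\ell$ with probability at least $2/3$. The two output distributions are therefore at total variation distance at least $1/3$.

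\paragraph{The differences are orthogonal.} The perturbation was chosen so that the difference factorizes:
\[
\psi_{ij}=p_{ij}-p'_{ij}=-\gamma\sigma\Bigl(1-\frac{x_i}\tau\Bigr)\Bigl(1-\frac{y_j}\tau\Bigr).
\]
The factors $1-x_i/\tau$ and $1-y_j/\tau$, over all $i$ and $j$, are independent. Each has mean zero and second moment $(1-\tau)/\tau$. If $(i,j)\neq(i',j')$, then some factor appears exactly once in $\psi_{ij}\psi_{i'j'}$, so $\langle\psi_{ij},\psi_{i'j'}\rangle=0$. Also $\|\psi_{ij}\|^2\leq\gamma^2/\tau^2$.

We can now apply Lemma~\ref{lem:information} with $\kappa=\gamma^2/\tau^2=81\cdot36^2\,\alpha^2/(7-C)^4$. The theorem follows because $9\cdot81\cdot36^2<10^6$.
\end{proof}

For $\epsilon\leq1$ and a fixed $C<7$, this bound is $\Omega(k^2/(\alpha^2\epsilon^2))$, which proves Theorem~\ref{thm:intro-threshold}. For $3\leq C<7$ and small $\alpha$, it matches the case $t=1$ of Theorem~\ref{thm:upper} up to a factor of $\mathcal O(\log k)$.

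\section{Open Problems}

The main remaining question is the exact exponent for a fixed factor $C\geq7$. It lies between $1$ and $1+1/\lfloor(C+1)/4\rfloor$. Does some constant factor allow $k\cdot\mathrm{polylog}\,k$ users? By Theorem~\ref{thm:scheffe-lower}, such a protocol cannot come from an $\mathcal O(1)$-separating family of Scheff\'e sets. The instance in that theorem is easy for other tests, however, since the $k$ sets $\{x\}\times\{1,\dots,r\}\times\{1\}$ form an $\mathcal O(1)$-separating family. In the other direction, our lower bound for arbitrary protocols corresponds to the case of $4$-cycles in Claim~\ref{claim:girth}. It would be interesting to know whether longer cycles create further thresholds, starting with whether $k^{3/2}$ users are necessary for $7\leq C<11$. Finally, one can ask how the threshold $7$ changes when a second round of interaction is allowed.

\end{document}
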